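\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Id}{\mathbb I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\M}{\mathcal M^\sharp_\omega}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfh}{\mathbf h}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfN}{\mathbf N}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bfZ}{\mathbf Z}
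\newcommand{\bfPsi}{\boldsymbol\Psi}
\newcommand{\bfzeta}{\boldsymbol\zeta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Campanato estimates for the Stokes equations]
{A short proof of the Campanato estimates\\ for the Stokes equations in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Breit's maximal regularity theorem in Campanato spaces for the steady Stokes system with no-slip condition. It covers the whole scale from $\BMO$ to $C^{0,\alpha}$ under the original hypothesis on the boundary, and the only fact about the Stokes system on which it relies is solvability in $L^2$. The argument is one induction over concentric balls. It also gives a pointwise bound for the sharp maximal function, and it includes the case of Dini weights, where no smallness is required.
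\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let $\bfF:\Omega\to\R^{n\times n}$, and let $(\bfu,\pi)$ solve
\begin{equation}\label{eq:stokes}
\Delta\bfu-\nabla\pi=-\Div\bfF,\qquad \Div\bfu=0,\qquad \bfu|_{\partial\Omega}=0.
\end{equation}
This note is about the estimate
\begin{equation}\label{eq:aim}
\|\nabla\bfu\|_{\mathcal L^\omega(\Omega)}+\|\pi\|_{\mathcal L^\omega(\Omega)}\le C\,\|\bfF\|_{\mathcal L^\omega(\Omega)}
\end{equation}
in the Campanato space with weight $\omega$, which is $\BMO$ for $\omega=1$ and $C^{0,\alpha}$ for $\omega(r)=r^\alpha$. Breit \cite[Theorem 4.1]{Br} established \eqref{eq:aim} for $C^1$-domains whose charts have gradients that are small in $\mathcal L^\sigma$, where
\begin{equation}\label{eq:sigma}
\sigma(r)=\omega(r)\bigg(\int_r^1\frac{\omega(\rho)}{\rho}\dd\rho\bigg)^{-1},\qquad 0<r<1.
\end{equation}

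This hypothesis comes from the work of Breit, Cianchi, Diening and Schwarzacher \cite{BCDS} on the $p$-Laplace system, where it is shown to be sharp already for the Laplacian. For the Stokes system, G\'erard-Varet and Hillairet \cite{GH} had obtained a $\BMO$-estimate in planar $C^{1,\alpha}$-domains. Choi and Dong \cite{CD} had proved that $\nabla\bfu$ and $\pi$ are continuous up to a $C^{1,\mathrm{Dini}}$-boundary for data of Dini mean oscillation, and they also treated the H\"older case. A theory in Besov and Sobolev spaces on rough domains was developed later by Breit and Gaudin \cite{BG}.

The proof in \cite{Br} starts from the $\mathcal L^\omega$-estimate in the half space and perturbs it in norm. It calls on three substantial outside results: the characterisation of the pointwise multipliers of $\mathcal L^\omega$, the continuity on $\mathcal L^\omega$ of the gradient of the Bogovskii operator (obtained by pseudodifferential calculus), and the $L^q$-theory for the Stokes system in Reifenberg-flat domains. It also needs a partition of unity, estimates for the resulting commutators, and an approximation by smooth domains, because the norm to be absorbed is not known to be finite.

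All of this can be avoided by perturbing on one ball at a time. We fix a point $x\in\Omega$, flatten the boundary near $x$, and estimate oscillations on shrinking balls around $x$ by induction. Three choices keep the argument short. First, we iterate the oscillation of the whole triple $(\nabla\bfu,\pi,\bfF)$, composed with the flattening map. Every error term is then bilinear in this triple and the gradient of the chart, and the return to $\Omega$ is only a change of variables. Second, the comparison solutions may have any constant divergence, so the divergence has to be corrected only in $L^2$. Third, the decay estimate in Section \ref{sec:half} holds for balls centred anywhere in the half space, so interior and boundary estimates never have to be joined. The outcome is Theorem \ref{thm:main}, a pointwise inequality between sharp maximal functions which contains \eqref{eq:aim}. The variant for Dini weights, which has a separate proof in \cite[Theorem 4.2]{Br}, is a special case. We do not discuss the second order estimates of \cite{Br}.

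The individual ingredients are known, and our contribution is the way they are combined. Comparison and iteration is Campanato's method \cite{Ca}, adapted to Stokes systems by Giaquinta and Modica \cite{GM}. Acquistapace \cite{Ac} used it for $\BMO$-estimates for elliptic systems whose coefficients have logarithmically small oscillation; see \cite{Ng,DJ} for refinements. The product inequality \eqref{eq:product} and the telescoping of mean values are the elementary part of the theory of these spaces and their multipliers, cf.\ \cite{Sp,Ja}. Pointwise sharp maximal estimates near the boundary appear for the $p$-Laplacian in \cite{BCDS}. The closest argument for the Stokes system is that of \cite{CD}, which also flattens along a tangent plane and compares with solutions of constant divergence. There the errors are bounded by the $L^\infty$-norms of $\nabla\bfu$, $\pi$ and $\bfF$, which may be infinite in the present setting.

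\section{Preliminaries}

\subsection{Conventions}
The constants hidden in $\lesssim$ depend only on $n$. We set $(\nabla\bfu)_{ij}=\partial_ju_i$, take the divergence of a matrix row by row, and use Euclidean norms for vectors, matrices and tuples of these. Points are written as $y=(y',y_n)$, and $B_r$ and $B_r'$ denote open balls in $\R^n$ and $\R^{n-1}$.

\subsection{Function spaces and the $L^2$-theory}
Let $D$ be a bounded Lipschitz domain. We equip $W^{1,2}_0(D)$ with the norm $\|\nabla\cdot\|_{L^2(D)}$, denote its dual by $W^{-1,2}(D)$, and write $L^2_\perp(D)$ for the $L^2$-functions of mean zero. By Bogovskii's theorem \cite[Lemma III.3.1 and Theorem III.3.1]{Ga}, every $g\in L^2_\perp(D)$ is the divergence of some $\bfz\in W^{1,2}_0(D)$ with $\|\nabla\bfz\|_{L^2}\le c_D\|g\|_{L^2}$. If $D$ is convex and contains a ball of radius $\rho$, then $c_D$ is bounded in terms of $n$ and an upper bound for $\diam(D)/\rho$. We recall the standard consequence.

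\begin{lemma}\label{lem:L2}
For $\bff\in W^{-1,2}(D)$ and $g\in L^2_\perp(D)$ there is exactly one $(\bfw,p)\in W^{1,2}_0(D)\times L^2_\perp(D)$ with $\Delta\bfw-\nabla p=\bff$ and $\Div\bfw=g$. With a constant $c$ depending only on $c_D$,
\[
\|\nabla\bfw\|_{L^2}+\|p\|_{L^2}\le c\,\big(\|\bff\|_{W^{-1,2}}+\|g\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
Subtracting $\bfz$ reduces the problem to $g=0$. The Riesz theorem gives a unique $\bfw$ in the kernel of $\Div:W^{1,2}_0\to L^2_\perp$ such that $\Delta\bfw-\bff$ annihilates this kernel, and $\|\nabla\bfw\|_{L^2}\le\|\bff\|_{W^{-1,2}}$. As $\Div$ is onto, $\Delta\bfw-\bff=\nabla p$ for a unique $p\in L^2_\perp$, and $\|p\|_{L^2}\le c_D\|\Delta\bfw-\bff\|_{W^{-1,2}}$.
\end{proof}

\subsection{Campanato spaces}
For $0<|E|<\infty$ and $f\in L^2(E)$ let $(f)_E$ be the mean value of $f$ and
\[
\osc(f,E):=\bigg(\frac1{|E|}\int_E|f-(f)_E|^2\dd y\bigg)^{1/2}.
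\]
This is a seminorm, and the integral can only increase if $(f)_E$ is replaced by another constant. Hence, for $E'\subset E$ and bounded $g$,
\begin{align}
\max\big\{\osc(f,E'),\,|(f)_{E'}-(f)_E|\big\}&\le\big(|E|/|E'|\big)^{1/2}\osc(f,E),\label{eq:subset}\\
\osc(fg,E)&\le\|g\|_{L^\infty(E)}\osc(f,E)+|(f)_E|\osc(g,E).\label{eq:product}
\end{align}
For \eqref{eq:product} write $fg-(f)_E(g)_E=(f-(f)_E)g+(f)_E(g-(g)_E)$.

Throughout, the weight $\omega:(0,\infty)\to(0,\infty)$ is as in \cite{Br}: it is non-decreasing, and for some $\beta_0\in(0,1)$ and $c_\omega\ge1$
\begin{equation}\label{eq:omega}
\omega(r)\le c_\omega\theta^{-\beta_0}\omega(\theta r)\qquad\text{for all } r>0,\ \theta\in(0,1).
\end{equation}
The sharp maximal function and the Campanato seminorm of $f\in L^2(\Omega)$ are
\[
\M f(x):=\sup_{r>0}\frac{\osc(f,\Omega\cap B_r(x))}{\omega(r)},\qquad
\|f\|_{\mathcal L^\omega(\Omega)}:=\sup_{x\in\Omega}\M f(x).
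\]

\subsection{Parametrisation of domains}
The boundary of a bounded $C^1$-domain $\Omega$ is covered by finitely many open sets $\mathcal U^j$ such that, in Cartesian coordinates depending on $j$,
\[
\mathcal U^j=\{y:\,y'\in\mathcal B_j,\ |y_n-\varphi_j(y')|<d_j\},\qquad
\Omega\cap\mathcal U^j=\{y\in\mathcal U^j:\,y_n>\varphi_j(y')\}.
\]
Here $\mathcal B_j\subset\R^{n-1}$ is a ball, $d_j>0$ and $\varphi_j\in C^1(\mathcal B_j)$. Our hypothesis on the charts is that, for some $R_0>0$,
\begin{equation}\label{eq:charts}
\osc(\nabla\varphi_j,B'_r)\le\delta\,\frac{\omega(r)}{I(r)},\qquad\text{where}\quad I(r):=\int_r^{R_0}\frac{\omega(\rho)}{\rho}\dd\rho,
\end{equation}
for all $j$ and all balls $B_r'\subset\mathcal B_j$ of radius $r<R_0$. The class $W^1\mathcal L^\sigma(\delta)$ of \cite{Br} is defined by $\|\nabla\varphi_j\|_{\mathcal L^\sigma}\le\delta$ with $\sigma$ from \eqref{eq:sigma}. A domain of this class satisfies \eqref{eq:charts} with $R_0=1$.

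\section{The Stokes equations in the half space}\label{sec:half}

Let $\HH\subset\R^n$ be any open half space and $x\in\HH$ any point. We put
\[
D_r:=\HH\cap B_r(x),\qquad \Gamma_r:=\partial\HH\cap B_r(x),
\]
where $\Gamma_r$ may be empty. The set $D_r$ is convex and contains one half of $B_r(x)$, hence a ball of radius $r/2$. So for fixed $r$ the constants in Lemma \ref{lem:L2} and in the inequalities of Poincar\'e and Sobolev on $D_r$ do not depend on $\HH$ or $x$. Convexity also gives $|D_r|\le\theta^{-n}|D_{\theta r}|$ for $0<\theta\le1$.

We call $(\bfh,p)\in W^{1,2}(D_r)\times L^2(D_r)$ a \emph{homogeneous solution} in $D_r$ if
\[
\Delta\bfh=\nabla p\ \text{ in }D_r,\qquad \Div\bfh\ \text{ is constant in }D_r,\qquad \bfh=0\ \text{ on }\Gamma_r .
\]
The following estimate is classical in nature, and we prove it by difference quotients.

\begin{lemma}\label{lem:hom}
If $(\bfh,p)$ is a homogeneous solution in $D_1$, then $\bfZ:=(\nabla\bfh,p)$ satisfies
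\[
\|\nabla\bfZ\|_{L^\infty(D_{1/4})}\lesssim\osc(\bfZ,D_1).
\]
\end{lemma}

\begin{proof}
After a rigid motion, $\HH=\{y_n>0\}$ and $x'=0$. We first show that every homogeneous solution in $D_{1/2}$ satisfies
\begin{equation}\label{eq:smooth}
\|\nabla\bfZ\|_{L^\infty(D_{1/4})}\lesssim\|\bfh\|_{W^{1,2}(D_{1/2})}+\|p\|_{L^2(D_{1/2})}.
\end{equation}
Let $0<s<t\le\frac12$, let $(\bfh,p)$ be a homogeneous solution in $D_t$, and let $\eta\in C_c^\infty(B_t(x))$ equal $1$ on $B_s(x)$. In $\HH$ we have
\[
\Delta(\eta\bfh)-\nabla(\eta p)=\bff:=2\nabla\bfh\nabla\eta+\bfh\Delta\eta-p\nabla\eta,\qquad
\Div(\eta\bfh)=g:=\bfh\cdot\nabla\eta+\eta\Div\bfh .
\]
Since $\Div\bfh$ is constant, $|\bff|+|\nabla g|\le c(n,s,t)(|\bfh|+|\bfZ|)$. Let $\partial_k^\tau$ be the difference quotient with small step $\tau$ in a direction $k<n$. The pair $\partial_k^\tau(\eta\bfh,\eta p)$ belongs to $W^{1,2}_0(D_1)\times L^2_\perp(D_1)$, and its data obey $\|\partial_k^\tau\bff\|_{W^{-1,2}}\le\|\bff\|_{L^2}$ and $\|\partial_k^\tau g\|_{L^2}\le\|\nabla g\|_{L^2}$. By Lemma \ref{lem:L2} it stays bounded in that space as $\tau\to0$. Therefore $(\partial_k\bfh,\partial_kp)$ is a homogeneous solution in $D_s$, and its $W^{1,2}\times L^2$-norm is at most $c(n,s,t)$ times that of $(\bfh,p)$ in $D_t$. By repetition, each tangential derivative of $\bfZ$ of order at most $n+1$ is bounded in $L^2(D_{1/4})$ by a multiple of the right-hand side of \eqref{eq:smooth}.

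For $j<n$ the equations give, in the sense of distributions,
\begin{alignat*}{2}
\partial_n(\partial_j\bfh)&=\partial_j(\partial_n\bfh),&\qquad
\partial_n(\partial_nh_n)&=-\sum_{k<n}\partial_k(\partial_nh_k),\\
\partial_n(\partial_nh_j)&=\partial_jp-\sum_{k<n}\partial_k(\partial_kh_j),&\qquad
\partial_np&=\sum_{k<n}\partial_k(\partial_kh_n-\partial_nh_k).
\end{alignat*}
In short, $\partial_n\bfZ=\sum_{k<n}A_k\partial_k\bfZ$ with constant matrices $A_k$. So every derivative of $\bfZ$ is a linear combination of tangential derivatives of the same order, and \eqref{eq:smooth} follows from the embedding $W^{n+1,2}(D_{1/4})\hookrightarrow W^{1,\infty}(D_{1/4})$.

Now let $(\bfh,p)$ be as in the lemma. Poincar\'e's inequality provides an affine map $\bfa$ with
\begin{equation}\label{eq:affine}
\|\bfh-\bfa\|_{W^{1,2}(D_1)}\lesssim\osc(\bfZ,D_1).
\end{equation}
We may assume that $\bfa=0$ on $\Gamma_{1/2}$. Indeed, if $\Gamma_{1/2}\ne\emptyset$, then $D_1$ contains the half ball $\HH\cap B_{1/2}(0)$, on whose base $\bfh$ vanishes. The trace inequality on this half ball gives $\|\bfa(\cdot,0)\|_{L^2(B'_{1/2}(0))}\lesssim\osc(\bfZ,D_1)$. All norms of affine maps are equivalent, so \eqref{eq:affine} remains true for $\bfa(y)-\bfa(y',0)$ in place of $\bfa(y)$. Thus $(\bfh-\bfa,p-(p)_{D_1})$ is a homogeneous solution in $D_{1/2}$ with the same $\nabla\bfZ$, and \eqref{eq:smooth} applied to it proves the lemma.
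\end{proof}

The next statement takes the place of the decay estimate \cite[Theorem 3.1]{Br}. It puts no restriction on the divergence or on the position of the centre.

\begin{corollary}\label{cor:decay}
Let $\bfv\in W^{1,2}(D_r)$ and $q,\bfG\in L^2(D_r)$ satisfy $\Delta\bfv-\nabla q=-\Div\bfG$ in $D_r$ and $\bfv=0$ on $\Gamma_r$. Then for $\bfV:=(\nabla\bfv,q)$ and $0<\theta\le\frac14$,
\[
\osc(\bfV,D_{\theta r})\lesssim\theta\osc(\bfV,D_r)+\theta^{-n/2}\big(\osc(\bfG,D_r)+\osc(\Div\bfv,D_r)\big).
\]
\end{corollary}

\begin{proof}
By scaling we may take $r=1$. Subtract from $(\bfv,q)$ the solution given by Lemma \ref{lem:L2} in $D_1$ for the data $\bff=-\Div(\bfG-(\bfG)_{D_1})$ and $g=\Div\bfv-(\Div\bfv)_{D_1}$. What remains is a homogeneous solution $(\bfh,p)$, and $\bfZ=(\nabla\bfh,p)$ satisfies
\[
\|\bfV-\bfZ\|_{L^2(D_1)}\lesssim\osc(\bfG,D_1)+\osc(\Div\bfv,D_1).
\]
Lemma \ref{lem:hom} gives $\osc(\bfZ,D_\theta)\lesssim\theta\osc(\bfZ,D_1)$. Replacing $\bfZ$ by $\bfV$ on both sides costs at most a multiple of $\theta^{-n/2}\|\bfV-\bfZ\|_{L^2(D_1)}$.
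\end{proof}

\section{The Stokes equations in rough domains}

We can now prove \cite[Theorem 4.1]{Br}, in a pointwise form.

\begin{theorem}\label{thm:main}
Let $\omega$ be a non-decreasing weight with \eqref{eq:omega}. There is $\delta=\delta(n,\beta_0,c_\omega)>0$ with the following property. Let $\Omega$ be a bounded $C^1$-domain of class $W^1\mathcal L^\sigma(\delta)$ or, more generally, one that satisfies \eqref{eq:charts} for some $R_0>0$. Then for every $\bfF\in L^2(\Omega)$ problem \eqref{eq:stokes} has a unique solution $(\bfu,\pi)\in W^{1,2}_0(\Omega)\times L^2_\perp(\Omega)$, and
\begin{equation}\label{eq:pointwise}
\M(\nabla\bfu)(x)+\M\pi(x)\le C\,\M\bfF(x)\qquad\text{for all }x\in\Omega.
\end{equation}
The constant $C$ depends only on $n$, $\omega$, $R_0$ and $\Omega$ with its charts. In particular, \eqref{eq:aim} holds for every $\bfF\in\mathcal L^\omega(\Omega)$.
\end{theorem}

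\begin{proof}
Existence and uniqueness are contained in Lemma \ref{lem:L2}. We put
\[
\delta:=\theta^{n+2},
\]
where $\theta=\theta(n,\beta_0,c_\omega)\in(0,\frac14]$ will be chosen in Step 3. The letter $C$ stands for constants as in the statement. Fix $x\in\Omega$ and write $\Omega_r:=\Omega\cap B_r(x)$ and $\bfU:=(\nabla\bfu,\pi,\bfF)$. The problem is linear and does not see constants added to $\bfF$. So we may assume that $\M\bfF(x)\le1$ and $(\bfF)_\Omega=0$, and we have to show that $\M\bfU(x)\le C$. The radius $r=\diam\Omega$ in the definition of $\M\bfF(x)$ gives $\|\bfF\|_{L^2(\Omega)}\le C$, and hence by Lemma \ref{lem:L2}
\begin{equation}\label{eq:energy}
\|\bfU\|_{L^2(\Omega)}\le C.
\end{equation}

\emph{Step 1: Flattening.}
Each boundary point lies in an open ball which is contained in some $\mathcal U^j$ and on which $y\mapsto\nabla\varphi_j(y')$ varies by at most $\delta$. These balls and $\Omega$ cover the compact set $\overline\Omega$. So there is $R\in(0,R_0/2]$, independent of $x$, such that $B_{2R}(x)$ lies in one of the balls or in $\Omega$. In the first case we use the coordinates of the chart, let $\ell$ be the affine function tangent to $\varphi_j$ at $x'$, and set
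\[
\HH:=\{y_n>\ell(y')\},\qquad\psi(y):=\varphi_j(y')-\ell(y').
\]
In the second case we set $\psi:=0$ and take any half space $\HH\supset B_{2R}(x)$. In both cases $x\in\HH$, and we use the notation $D_r,\Gamma_r$ of Section \ref{sec:half}.

The map $\bfPsi(y):=y+\psi(y)e_n$ is a volume-preserving $C^1$-diffeomorphism of $B'_{2R}(x')\times\R$ with inverse $y-\psi(y)e_n$. We have
\[
\nabla\bfPsi=\Id+\bfN,\qquad(\nabla\bfPsi)^{-1}=\Id-\bfN,\qquad\text{where}\quad\bfN:=e_n\otimes\nabla\psi .
\]
In the first case $\bfPsi$ maps the graph of $\ell$ to that of $\varphi_j$. Since $|\psi(y)|\le|y-x|$, in both cases $\Omega_{r/2}\subset\bfPsi(D_r)\subset\Omega_{2r}$ for all $r\le R$. In particular, these sets have measure comparable to $r^n$, and \eqref{eq:subset} gives
\begin{equation}\label{eq:transfer}
\osc(f,\Omega_{r/2})\lesssim\osc(f\circ\bfPsi,D_r)\lesssim\osc(f,\Omega_{2r})
\end{equation}
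for $f\in L^2(\Omega)$ and $r\le R$. The choice of $R$, together with \eqref{eq:charts} and \eqref{eq:subset} for $D_r\subset B_r'(x')\times(x_n-r,x_n+r)$, shows that for these radii
\begin{equation}\label{eq:N}
\|\bfN\|_{L^\infty(D_r)}\le\delta,\qquad\osc(\bfN,D_r)\lesssim\delta\,\frac{\omega(r)}{I(r)}.
\end{equation}

On $D_R$ we set
\[
\bfv:=\bfu\circ\bfPsi,\qquad\bfW=(\bfP,q,\widetilde\bfF):=\bfU\circ\bfPsi,\qquad\bfT:=\bfP-q\Id+\widetilde\bfF .
\]
Then $\bfv=0$ on $\Gamma_R$, $\nabla\bfv=\bfP+\bfP\bfN$ and $\tr\bfP=0$. Testing \eqref{eq:stokes} with $\bfzeta\circ\bfPsi^{-1}$ for $\bfzeta\in C_c^\infty(D_R)$ gives $\int_{D_R}\bfT:\nabla\bfzeta(\Id-\bfN)\dd y=0$, that is, $\Div(\bfT-\bfT\bfN^\top)=0$. Consequently, in $D_R$,
\begin{equation}\label{eq:flat}
\Delta\bfv-\nabla q=-\Div\bfG,\qquad\bfG:=\widetilde\bfF-\bfP\bfN-\bfT\bfN^\top,\qquad\Div\bfv=\tr(\bfP\bfN).
\end{equation}

\emph{Step 2: From one radius to the next.}
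For $r\le R$ let $E(r):=\osc(\bfW,D_r)$ and $m(r):=|(\bfW)_{D_r}|$. By \eqref{eq:product}, \eqref{eq:N} and \eqref{eq:transfer}, the oscillations of $\bfP\bfN$, $\bfT\bfN^\top$ and $\widetilde\bfF$ on $D_r$ are
\[
\lesssim\ \delta E(r)+\delta\,\omega(r)\frac{m(r)}{I(r)}+\omega(2r).
\]
The same is then true of $\bfG$, of $\Div\bfv$ and of the difference $\bfW-(\nabla\bfv,q,0)=(-\bfP\bfN,0,\widetilde\bfF)$. We apply Corollary \ref{cor:decay} to \eqref{eq:flat} and \eqref{eq:subset} to this difference. With a constant $c_0\ge1$ that depends only on $n$, we get
\begin{equation}\label{eq:step}
E(\theta r)\le c_0\theta E(r)+c_0\theta^{-n/2}\Big(\delta E(r)+\delta\,\omega(r)\frac{m(r)}{I(r)}+\omega(2r)\Big).
\end{equation}

\emph{Step 3: Induction.}
Choose $\theta\in(0,\frac14]$ with $4c_0c_\omega\theta^{1-\beta_0}\le1$, and put $r_k:=\theta^kR$. By \eqref{eq:omega}, the monotonicity of $\omega$ and $\log(1/\theta)\ge1$,
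\begin{equation}\label{eq:theta}
4c_0\theta\,\omega(r_k)\le\omega(r_{k+1})\le\int_{r_{k+1}}^{r_k}\frac{\omega(\rho)}{\rho}\dd\rho .
\end{equation}
We claim that, for a sufficiently large $K$ independent of $x$ and $\bfF$,
\begin{equation}\label{eq:claim}
E(r_k)\le K\omega(r_k)\qquad\text{for all }k\ge0.
\end{equation}
By \eqref{eq:energy} we have $E(R)+m(R)\le C$, which settles $k=0$. Assume \eqref{eq:claim} for the indices $0,\dots,k$. We telescope the mean values by \eqref{eq:subset} and sum by \eqref{eq:theta}:
\[
m(r_k)\le m(R)+\theta^{-n/2}\sum_{i<k}E(r_i)\le C+\theta^{-n/2-1}K\,I(r_k).
\]
Insert this into \eqref{eq:step}, and use $I(r_k)\ge I(R)>0$, $\omega(2r_k)\le2c_\omega\omega(r_k)$ and $\delta=\theta^{n+2}$. With a constant $C_1$ independent of $k$, $K$, $x$ and $\bfF$, this gives
\[
E(r_{k+1})\le\Big(c_0\big(\theta+\theta^{-n/2}\delta+\theta^{-n-1}\delta\big)K+C_1\Big)\omega(r_k)\le(3c_0\theta K+C_1)\,\omega(r_k).
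\]
If $K\ge C_1/\theta$, the right-hand side is at most $4c_0\theta K\omega(r_k)\le K\omega(r_{k+1})$. This proves \eqref{eq:claim}.

Finally, for $r\le R/2$ take $k$ with $r_{k+1}<2r\le r_k$. Then \eqref{eq:transfer}, \eqref{eq:subset}, \eqref{eq:claim} and \eqref{eq:omega} give
\[
\osc(\bfU,\Omega_r)\lesssim E(2r)\le\theta^{-n/2}K\omega(2r/\theta)\le C\omega(r).
\]
For $r>R/2$ we have $\osc(\bfU,\Omega_r)\lesssim R^{-n/2}\|\bfU\|_{L^2(\Omega)}\le C\omega(r)$, by \eqref{eq:energy} and because $\omega(r)\ge\omega(R/2)$. Hence $\M\bfU(x)\le C$.
\end{proof}

Since $\delta$ does not depend on $R_0$, we also recover \cite[Theorem 4.2]{Br}.

\begin{corollary}
Assume in addition to \eqref{eq:omega} that $\int_0^1\omega(\rho)\rho^{-1}\dd\rho<\infty$. Then \eqref{eq:pointwise} and \eqref{eq:aim} hold in every bounded $C^1$-domain whose charts satisfy $\nabla\varphi_j\in\mathcal L^\omega$.
\end{corollary}

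\begin{proof}
Condition \eqref{eq:charts} holds once $R_0$ is so small that $\max_j\|\nabla\varphi_j\|_{\mathcal L^\omega}\int_0^{R_0}\omega(\rho)\rho^{-1}\dd\rho\le\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} P.~Acquistapace, \emph{On BMO regularity for linear elliptic systems}, Ann. Mat. Pura Appl. (4) \textbf{161} (1992), 231--269.

\bibitem{Br} D.~Breit, \emph{A Schauder theory for the Stokes equations in rough domains}, arXiv:2304.06311.

\bibitem{BCDS} D.~Breit, A.~Cianchi, L.~Diening and S.~Schwarzacher, \emph{Global Schauder estimates for the $p$-Laplace system}, Arch. Ration. Mech. Anal. \textbf{243} (2022), 201--255; arXiv:1903.12496.

\bibitem{BG} D.~Breit and A.~Gaudin, \emph{Optimal regularity results for the Stokes--Dirichlet problem}, arXiv:2511.19091.

\bibitem{Ca} S.~Campanato, \emph{Equazioni ellittiche del II$^\circ$ ordine e spazi $\mathfrak L^{(2,\lambda)}$}, Ann. Mat. Pura Appl. (4) \textbf{69} (1965), 321--381.

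\bibitem{CD} J.~Choi and H.~Dong, \emph{Gradient estimates for Stokes systems in domains}, arXiv:1805.02506.

\bibitem{DJ} H.~Dong and S.~Jeon, \emph{Boundary estimates for elliptic operators in divergence form with VMO coefficients}, arXiv:2502.02755.

\bibitem{Ga} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{GH} D.~G\'erard-Varet and M.~Hillairet, \emph{Regularity issues in the problem of fluid structure interaction}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 375--407; arXiv:0805.2654.

\bibitem{GM} M.~Giaquinta and G.~Modica, \emph{Nonlinear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math. \textbf{330} (1982), 173--214.

\bibitem{Ja} S.~Janson, \emph{On functions with conditions on the mean oscillation}, Ark. Mat. \textbf{14} (1976), 189--196.

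\bibitem{Ng} L.~Nguyen, \emph{Mean oscillation gradient estimates for elliptic systems in divergence form with VMO coefficients}, arXiv:2204.12958.

\bibitem{Sp} S.~Spanne, \emph{Some function spaces defined using the mean oscillation over cubes}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{19} (1965), 593--608.

\end{thebibliography}

\end{document}
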